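# Generic Two-Phase Coexistence at the First-Order Irreversible Transition of the ZGB Model with Anisotropic Diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Ziff-Gulari-Barshad (ZGB) model for the catalytic oxidation of carbon monoxide is studied on the infinite square lattice, with instantaneous nearest-neighbour reaction and large but finite hopping rates. It is proved that the first-order irreversible phase transition (IPT) splits in two whenever the hopping anisotropies of CO and oxygen differ. Between the two thresholds a reactive steady state exists, although every epidemic started in the CO-poisoned state decays exponentially. As the hopping rates grow, both thresholds converge to the roots of explicit equal-area rules. The splitting survives CO desorption, and it produces a hysteresis loop that stays open on a defect-free surface however slowly the pressure is scanned. No mean-field closure or numerical input is used.

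## 1. Introduction

Heterogeneously catalysed reactions are among the simplest systems that undergo phase transitions far from equilibrium. In the catalytic oxidation of carbon monoxide the reaction rate collapses when the CO pressure $P_{CO}$ is raised, and cycling the pressure reveals hysteresis. The ZGB model [1] describes the collapse as a first-order IPT into a CO-poisoned state.

The numerical picture of this transition has been reviewed by Loscar and Albano [2] (see also [3]). It involves a single coexistence point $P_{2CO}$, at which epidemics show an exponential cut-off instead of scale invariance. The hysteresis loop found in constant coverage simulations closes when a tiny CO desorption rate is added. Mean-field theory also predicts that the loop closes under very slow scanning [4], and a residual width has been attributed to surface defects. The review concludes that a theoretical framework for first-order IPT's is missing.

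Rigorous results are scarce. Durrett and Swindle [5] constructed a reactive steady state for a finite reaction rate and fast stirring common to both species. Bramson and Neuhauser [6] did so with large polymers in place of dimers. These theorems, surveyed in [7], do not determine the character of the CO transition. Evans [8] located that transition for fast isotropic diffusion by a non-rigorous analysis of chemical waves.

On the other hand, two nonequilibrium phases may coexist over a whole interval of parameters. This was proved for cellular automata by Toom [9], and interpreted by Bennett and Grinstein [10] in terms of orientation-dependent fronts. It has been observed in simulations of Schlögl-type lattice models [11]. Orientation-dependent fronts are also known in deterministic reaction-diffusion equations with unequal anisotropies [12].

Within this context, the aim of this paper is to prove that such generic coexistence occurs in the ZGB model with fast anisotropic diffusion, and to determine both ends of the coexistence interval. To our knowledge, this gives the first proof of an exponential epidemic cut-off at the poisoning point, and of permanent hysteresis, in a finite-range ZGB model.

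### 1.1. The Lattice Gas Reaction Model

Each site of $\mathbb Z^2$ is empty or holds a CO molecule or an O atom. Unlike particles are never nearest neighbours. Write $p=P_{CO}\in(0,1]$ and $q=2(1-p)$. The moves are as follows.

i) CO adsorbs on each empty site at rate $p$.

ii) $O_2$ adsorbs dissociatively on each pair of empty neighbours at rate $(1-p)/2$.

iii) Each CO desorbs at rate $k$, where $0\le k<2/3$.

iv) A particle at $x$ hops to each empty site $x\pm e_i$, at rate $ha_i$ for CO and $hb_i$ for O.

After a move, each newly arrived particle that has unlike neighbours reacts at once with one of them, chosen at random, and both are removed. The case $h=k=0$ is the original ZGB model. Here the constants $a_i,b_i>0$ are fixed, $h$ is large, and the two anisotropies differ. The axes are labelled so that

$$b_1/a_1<b_2/a_2. \tag{1}$$

A *steady state* is a translation-invariant stationary distribution. Its coverages are denoted by $\theta_{CO}$ and $\theta_O$, and it is *reactive* if it produces $CO_2$ at a positive rate.

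An *epidemic* is the process with $k=0$ started from a lattice covered by CO except for a finite nonempty patch. Its mean number of empty sites is $N(t)$, and $P(t)$ is the probability that it is not yet poisoned at time $t$.

### 1.2. Poisoning, Epidemics and Hysteresis

For $s\in[-1,1]$ put $s_\pm=\max(\pm s,0)$ and

$$f(s)=q(1-|s|)^2-p(1-|s|)+ks_-. \tag{2}$$

This function is nonincreasing in $p$ and nondecreasing in $k$. Define the areas

$$A=\max_{-1\le s\le0}\Big(-\int_s^0f\Big),\qquad B=\max_{0\le s\le1}\int_0^sf .$$

For $p<2/3$, $f$ is positive on $[0,s_R)$ and negative on $(s_R,1)$, where $s_R=1-p/q$. Hence $B=(q-p)^2(2q+p)/(6q^2)$, which decreases strictly to zero at $p=2/3$.

The area $A$ is continuous and nondecreasing in $p$. It vanishes at $p=0$ and is positive at $p=2/3$. When $A>0$, let $s_C\in[-1,0)$ be the smallest zero of $f$. Then $A=-\int_{s_C}^0f$, because $f$ is a convex quadratic on $[-1,0]$.

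It follows that the equations

$$a_1A=b_1B\quad\text{at }p=P_-,\qquad\qquad a_2A=b_2B\quad\text{at }p=P_+ \tag{3}$$

have unique roots, which are continuous in $k$. By (1), $0<P_-<P_+<2/3$.

**Theorem 1.** *Let $k=0$ and $\gamma>0$. The following holds for all sufficiently large $h$.*

*i) A reactive steady state exists for $\gamma\le p\le P_+-\gamma$. For $p\ge P_++\gamma$, every steady state is a mixture of the two poisoned configurations.*

*ii) For $p\ge P_-+\gamma$, every epidemic satisfies*

$$C_0^{-1}e^{-pt}\le P(t)\le N(t)\le C_0\,e^{-(p-\gamma)t}, \tag{4}$$

*with $C_0$ independent of $t$. For $\gamma\le p\le P_--\gamma$, an epidemic started from a large enough empty square survives forever with positive probability.*

Thus the poisoning point $P_{2CO}$, defined as the supremum of the pressures admitting a reactive steady state, tends to $P_+$. The epidemic threshold tends to the smaller value $P_-$. For fixed large $h$, equation (4) holds at $P_{2CO}$ and on both sides of it.

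**Theorem 2.** *Let $k_0<2/3$ and $\gamma>0$. The following holds for all sufficiently large $h$, uniformly in $0\le k\le k_0$.*

*i) For $P_-+\gamma\le p\le P_+-\gamma$ there is a steady state with $\theta_O-\theta_{CO}$ positive and within $\gamma$ of $s_R$. There is another with $\theta_O-\theta_{CO}$ negative and within $\gamma$ of $s_C$.*

*ii) From a suitable periodic configuration, the spatially averaged $\theta_O-\theta_{CO}$ stays above a positive constant forever, under every deterministic scan $p(t)\in[\gamma,P_+-\gamma]$. From the CO-covered lattice it stays below a negative constant forever, under every deterministic scan $p(t)\in[P_-+\gamma,1]$.*

*iii) Consider any steady state that gives probability zero to the O-poisoned configuration. If $p\ge P_++\gamma$, then $\theta_O-\theta_{CO}$ is within $\gamma$ of $s_C$. If $k>0$ and $\gamma\le p\le P_--\gamma$, it is within $\gamma$ of $s_R$.*

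For $k=0$ one has $s_C=-1$ and $A=(p/2-q/3)_+$, so that (3) becomes

$$3y-2=\frac{b_i}{a_i}(1-y)^2(2+y),\qquad p=\frac{2y}{1+2y}. \tag{5}$$

For instance, the ratios $16/11$ and $108/17$ give $(P_-,P_+)=(3/5,5/8)$. For extreme ratios the interval approaches $(4/7,2/3)$.

## 2. Theoretical Approaches

The mechanism behind both theorems is simple. For $P_-<p<P_+$, the CO-rich phase advances along $e_1$ and the O-rich phase advances along $e_2$. So a droplet of either phase is squeezed out along one axis. This section shows that fluctuations cannot defeat this mechanism.

Throughout the section $(p,k)$ lies in a rectangle $[p_1,p_2]\times[k_1,k_2]$, and $p$ may be any measurable function of time. Let $f^+$ and $f^-$ be the function (2) at $(p_1,k_2)$ and $(p_2,k_1)$, respectively. Constants denoted by $C$, $K$ and $\kappa$ are uniform in these parameters, in $h$ and in the initial configuration.

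### 2.1. The Hydrodynamic Description

Let $c(x)$, $o(x)$ and $v(x)$ indicate that $x$ holds CO, holds O, or is empty. Put $\sigma=o-c$ and $\epsilon=h^{-1/2}$. A bar denotes the average over the four neighbours.

Give each bond in direction $i$ two independent Poisson clocks, of rates $ha_i$ and $hb_i$. The first exchanges the values of $c$ at the ends of the bond, and the second those of $o$. Since no bond carries both species, this is exactly move iv). Reactions are recorded as separate steps. A change of $c(x)$ or $o(x)$ by adsorption, desorption or reaction is called a *flip*.

For $t\ge u$, let $c^u_t$ and $o^u_t$ be the fields obtained from $c_u$ and $o_u$ by the exchanges alone. Given the history up to time $u$, they are independent symmetric exclusion processes. Two properties of such processes, started from a deterministic configuration, will be used.

**(E1)** Their finite marginals are strongly Rayleigh [13], and in particular distinct sites are negatively correlated. The property is preserved by independent products. A 1-Lipschitz function $F$ of $n$ strongly Rayleigh binary variables satisfies $\mathbb P(|F-\mathbb EF|>r)\le5e^{-r^2/(48n)}$ [14, Theorem 3.2].

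**(E2)** The covariance of two distinct sites tends to zero as $h(t-u)\to\infty$, uniformly in the configuration.

To see (E2), use the microscopic time $r$. The covariance evolves by two-particle exclusion, with a source on each bond proportional to the squared gradient of the mean, which is $O((1+r)^{-1})$. The relative position of two particles is a symmetric walk on an infinite connected graph, so they are adjacent with probability $O((1+r)^{-1/2})$. The convolution of these two bounds tends to zero.

Put $\Phi_i(s)=b_is_+-a_is_-$ and $D_i=\Phi_i'$. By a *solution* on $[0,T_1]$ we mean a function $s:\mathbb R^2\times[0,T_1]\to[-1,1]$, with $\nabla s\in L^2_{loc}(\mathbb R^2\times[0,T_1])$, that satisfies weakly

$$\partial_ts=\sum_i\partial_i^2\Phi_i(s)+g,\qquad f^-(s)\le g\le f^+(s). \tag{6}$$

This equation is uniformly parabolic and in divergence form. By the standard theory [15, chapter III], solutions are continuous in time with values in $L^2_{loc}$, obey uniform local energy bounds, and are uniformly Hölder continuous away from $t=0$. Therefore every sequence of solutions has a subsequence that converges to a solution, locally uniformly for $t>0$ and weakly at $t=0$.

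Fix $T_1$, $\delta>0$ and finitely many squares $Q\subset\mathbb R^2$. Call $z\in\mathbb Z^2$ *typical* if there is a solution $s$ with the following property: for every $Q$ and every $t\le T_1$, the mean of $\sigma_t$ over $\{x:\epsilon x\in z+Q\}$ is within $\delta$ of the mean of $s(t)$ over $Q$.

**Lemma 1.** *For large $h$ and every finite $\mathcal S\subset\mathbb Z^2$, the probability that no point of $\mathcal S$ is typical is at most $e^{-\kappa h|\mathcal S|}$.*

*Proof.* Write $\langle\psi,\varphi\rangle=\epsilon^2\sum_x\psi(x)\varphi(\epsilon x-z)$. Let $\varphi$ range over a countable dense set of test functions that includes a nonnegative cut-off for each ball, and let $u$ be rational. Attach to $z$ the following countable family of *noise variables*.

a) For each of the fields $\psi=c,\ o,\ |c-c^u|,\ |o-o^u|$, take the compensated sum of the increments of $\langle\psi,\varphi\rangle$ due to exchanges. The variable is the maximal modulus of this martingale. The compensator is the time integral of $\psi$ tested against $\sum_i a_i\partial_i^2\varphi$ or $\sum_i b_i\partial_i^2\varphi$, up to $O(\epsilon)$.

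b) Do the same for the compensated counts of CO adsorptions, O adsorptions and desorptions, weighted by $\epsilon^2\varphi$.

c) For $\psi,\psi'\in\{c^u_t,o^u_t\}$ and $e\in\{0,\pm e_1,\pm e_2\}$, subtract from $\langle\psi\,\psi'(\cdot+e),\varphi\rangle$ its conditional mean given time $u$, and call the result $X_z(t)$. The variable is $\int_u^{T_1}|X_z(t)|\,dt$.

*Probability estimate.* A given noise variable exceeds a given threshold at every $z\in\mathcal S$ with probability at most $e^{-\kappa h|\mathcal S|}$.

For a) and b), stop each martingale when it crosses the threshold, and add them with one of the $2^{|\mathcal S|}$ choices of signs. For each $z$, exchanges give jumps $O(\epsilon^3)$ at total rate $O(\epsilon^{-4})$, and the other moves give jumps $O(\epsilon^2)$ at rate $O(\epsilon^{-2})$. Each site affects a bounded number of points $z$. The sum thus has jumps $O(\epsilon^2)$ and predictable variation $O(\epsilon^2|\mathcal S|)$, and Bernstein's inequality for martingales gives the bound.

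For c), $h\sum_{z\in\mathcal S}\pm X_z(t)$ is an $O(1)$-Lipschitz function of $O(h|\mathcal S|)$ variables, so (E1) applies at each $t$. The $X_z$ are bounded. So, on the event in question, $\sum_z|X_z(t)|$ exceeds a fixed multiple of $|\mathcal S|$ on a set of times whose measure is bounded below. Fubini's theorem and Markov's inequality give the bound.

By the pigeonhole principle, it now suffices to show that $z$ is typical when $h$ is large and a suitable finite set of its noise variables is small. Otherwise there is a sequence of atypical trajectories, with $\epsilon\to0$, along which every noise variable tends to zero. We show that such a sequence has a subsequence converging to a solution.

*Number of flips.* In the balance of $\langle o,\varphi\rangle$, all terms other than the loss by reaction are bounded. Hence only $O(\epsilon^{-2})$ flips occur in any bounded macroscopic region. Up to uniformly vanishing terms, $\langle c_t,\varphi\rangle$ and $\langle o_t,\varphi\rangle$ then have uniformly bounded variation. By Helly's theorem we may assume that $c_t$ and $o_t$ converge weakly, for every $t$, to densities $\hat c(t)$ and $\hat o(t)$.

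*Factorization.* Fix a rational $\tau>0$ and take $u=\tau\lfloor t/\tau\rfloor$. The field $|c-c^u|$ vanishes at time $u$ and changes only through exchanges and flips. By a), for $\varphi\ge0$,

$$\langle|c_t-c^u_t|,\varphi\rangle\le C\tau+\epsilon^2\!\!\sum_{\text{flips in }(u,t]}\!\!\varphi+o(1).$$

The integral of the right-hand side over $t$ is at most $C\tau+o(1)$. The same holds for oxygen.

By the local central limit theorem, for $t>u$ the conditional means of $c^u_t$ and $o^u_t$ converge locally uniformly to the heat flows $\hat c^\tau(t)$ and $\hat o^\tau(t)$ of $\hat c(u)$ and $\hat o(u)$. By c), (E2) and independence, the fields $c^u,o^u$ converge weakly to $\hat c^\tau,\hat o^\tau$. For the same reasons, the products in c) of two distinct occupation variables converge to the corresponding products of $\hat c^\tau$ and $\hat o^\tau$.

Weak lower semicontinuity shows that $\hat c^\tau$ and $\hat o^\tau$ are within $C\tau$ of $\hat c$ and $\hat o$ in $L^1_{loc}$. Letting $\tau\to0$, the products of the true fields, tested against $\varphi$, converge in $L^1(dt)$ to the products of $\hat c$ and $\hat o$.

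Since $c(x)o(x)=0$, we get $\hat c\,\hat o=0$. With $s=\hat o-\hat c$, this means that $\hat o=s_+$ and $\hat c=s_-$. The limit of $v\bar v$ is $(1-|s|)^2$.

*The equation.* A reaction changes $\langle\sigma,\varphi\rangle$ by $O(\epsilon^3)$, so all reactions together contribute $O(\epsilon)$. Pass to a subsequence along which $k$ converges and $p(\cdot)$ converges weakly. As $f$ is affine in $p$, a) and b) show that $\langle\sigma_t,\varphi\rangle$ converges uniformly in $t$, and that $s$ satisfies (6).

Finally, only adsorption creates particles. So $(\partial_t-\sum_i a_i\partial_i^2)\hat c\le1$ and $(\partial_t-\sum_i b_i\partial_i^2)\hat o\le2$. Mollify, multiply by $\varphi^2$ times the mollified density, and integrate by parts. This bounds both gradients in $L^2_{loc}$ up to $t=0$. Thus $s$ is a solution, which contradicts atypicality. ∎

Free boundary limits for annihilating species with unequal mobilities have been derived before for a different microscopic model [16]. What is needed here is the uniformity in the initial configuration and the joint exponential bound.

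### 2.2. The Propagation of Reaction Fronts

The diffusion matrix in (6) jumps at $s=0$, so the comparison principle requires an argument. The following one uses the doubling of variables, as adapted to anisotropic equations by Chen and Perthame [17].

**Lemma 2.** *Let $s$ be a solution. Let $w\ge-1$ be bounded and Lipschitz, with $\partial_tw=\sum_i\partial_i^2\Phi_i(w)+\tilde g$. Assume that $\tilde g$ is bounded and that $\tilde g\ge f^+(w)$ wherever $w<1$. If $s\le w$ initially, then $s\le w$ at all times. The analogous statement holds for lower barriers, with $f^-$.*

*Proof.* Let $\eta$ be smooth and convex, with $\eta=0$ on $(-\infty,0]$ and $\eta'=1$ on $[\delta,\infty)$. For $s=s(x,t)$ and $w=w(y,t)$ put

$$F_i=\int_w^s\eta'(\xi-w)D_i(\xi)\,d\xi,\qquad G_i=\int_w^s\eta'(s-\xi)D_i(\xi)\,d\xi,$$

$$J_i=\iint_{w<\zeta<\xi<s}\eta''(\xi-\zeta)\sqrt{D_i(\xi)D_i(\zeta)}\,d\zeta\,d\xi .$$

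The chain rule gives, in the sense of distributions,

$$\begin{aligned}\partial_t\eta(s-w)={}&\sum_i\big(\partial_{x_i}^2F_i+\partial_{y_i}^2G_i+2\partial_{x_i}\partial_{y_i}J_i\big)+\eta'(s-w)(g-\tilde g)\\&-\eta''(s-w)\sum_i\Big(\sqrt{D_i(s)}\,\partial_{x_i}s-\sqrt{D_i(w)}\,\partial_{y_i}w\Big)^2 .\end{aligned}$$

The last term is nonpositive. The source term is at most $C(s-w)_+$, since $f^+$ is Lipschitz. As $\delta\to0$, each of $F_i$, $G_i$ and $J_i$ tends uniformly to $(\Phi_i(s)-\Phi_i(w))_+$. Therefore

$$\partial_t(s-w)_+\le\sum_i(\partial_{x_i}+\partial_{y_i})^2\big(\Phi_i(s)-\Phi_i(w)\big)_++C(s-w)_+ .$$

Test against $\psi(x)\chi(x-y)$, where $\psi=\exp(-\sqrt{1+|x|^2})$, and let $\chi$ tend to a Dirac mass. No derivative falls on $\chi$, and $|\partial_i^2\psi|\le C\psi$. So $Z(t)=\int(s-w)_+\psi\,dx$, with both functions now evaluated at $x$, satisfies $Z'\le CZ$ and $Z(0)=0$. Hence $Z=0$. For lower barriers, reverse the signs. ∎

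For a unit vector $\mathbf n$, put $\Phi_{\mathbf n}=\sum_in_i^2\Phi_i$ and $D_{\mathbf n}=\Phi_{\mathbf n}'$. A nonzero $\alpha\in(-1,1)$ is an *upper level* for $\mathbf n$ if

$$f^+(\alpha)<0\quad\text{and}\quad\int_\alpha^sD_{\mathbf n}f^+<0\ \text{ for all }s\in(\alpha,1]. \tag{7}$$

It is a *lower level* if $f^-(\alpha)>0$ and $\int_s^\alpha D_{\mathbf n}f^->0$ for all $s\in[-1,\alpha)$. A *band* for $\mathbf n$ is an interval $I=[\alpha_1,\alpha_2]$ from a lower level to an upper level. We also allow $\alpha_1=-\infty$, meaning that no lower bound is imposed.

**Lemma 3.** *Let $I$ be a band for every $\mathbf n$ in a compact set. There are $V,\xi_0>0$ such that, for each such $\mathbf n$, a solution with $s(0)\in I$ on $\{\mathbf n\cdot x<0\}$ has $s(t)\in I$ on $\{\mathbf n\cdot x<Vt-\xi_0\}$.*

*Proof.* By compactness, (7) remains true for $f^++\delta$ with a small $\delta>0$. Solve

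$$U''=-f^+(W)-\delta,\qquad U=\Phi_{\mathbf n}(W),\qquad W(0)=\alpha,\quad U'(0)=0 .$$

Then $U''(0)>0$ and $\frac12U'^2=-\int_\alpha^WD_{\mathbf n}(f^++\delta)$, which is positive for $\alpha<W\le1$. So $W$ increases to 1 within a distance $\xi_0$, with slope at most $C$, uniformly in $\mathbf n$.

Set $W=\alpha$ on the negative axis. Beyond $W=1$, continue $U$ as a bounded nondecreasing function with bounded second derivative. For $V=\delta/C$, the function $w=W(\mathbf n\cdot x+\xi_0-Vt)$ satisfies the hypotheses of Lemma 2. Indeed, $\tilde g=0>f^+(\alpha)$ on the flat part, and $\tilde g=f^+(w)+\delta-VW'$ where $\alpha<w<1$. This gives the upper bound, and the lower bound is symmetric. ∎

To find bands, first take a single pair $(p,k)$. Write $a_{\mathbf n}=\sum_i a_in_i^2$ and $b_{\mathbf n}=\sum_i b_in_i^2$.

Suppose that $b_{\mathbf n}B>a_{\mathbf n}A$. Every $\alpha\in(s_R,1)$ is an upper level. For $0<\alpha<s_R$ and $s<0$, one has $\int_s^\alpha D_{\mathbf n}f\ge-a_{\mathbf n}A+b_{\mathbf n}\int_0^\alpha f$. So every $\alpha$ slightly below $s_R$ is a lower level.

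Suppose instead that $a_{\mathbf n}A>b_{\mathbf n}B$. Every $\alpha\in(-1,s_C)$ is a lower level. For $p<2/3$, the function $s\mapsto\int_{s_C}^sD_{\mathbf n}f$ first decreases, then increases up to $s_R$, and then decreases again. Its value at $s_R$ is $b_{\mathbf n}B-a_{\mathbf n}A<0$. For $p\ge2/3$ it decreases throughout. So every $\alpha$ slightly above $s_C$ is an upper level. If $s_C=-1$, take $\alpha_1=-\infty$.

The ratio $b_{\mathbf n}/a_{\mathbf n}$ lies between the two ratios in (1). Hence there are bands, arbitrarily narrow within $[-1,1]$, in the following cases.

| Band around | Pressure | Directions |
|---|---|---|
| $s_R$ | $0<p<P_+$ | $\pm e_2$ |
| $s_R$ | $0<p<P_-$ | all |
| $s_C$ | $p>P_-$ | $\pm e_1$ |
| $s_C$ | $p>P_+$ | all |

The conditions are open in $(p,k)$, so finitely many rectangles and bands cover any compact set of such parameters. Also, an upper level remains one at higher pressures, and a lower level remains one at lower pressures.

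### 2.3. Coarse Graining and the Contour Method

Fix a band $I$, positive integers $L,\ell$ and a time $T\ge1$. The *cell* $z\in\mathbb Z^2$ is the square $Lz+[0,L)^2$, identified with the sites $x$ for which $\epsilon x$ lies in it. It is divided into *tiles* of side $1/\ell$. A cell is *good* if the mean of $\sigma$ over each of its tiles lies in $I$.

For $j\ge1$, the point $(z,j)$ of *row* $j$ is good if cell $z$ is good throughout $[jT,(j+1)T]$. In row 0 only time 0 is examined. All other points are *bad*. Distances between points are taken in the maximum norm.

**Lemma 4.** *Let $I$ be a band for $\pm e_i$. There are $L,\ell,T,R,\kappa$ such that, for large $h$, some of the bad points in rows $j\ge1$ can be designated as* errors, *with the following properties.*

*a) Given the history up to time $jT$, any $m$ specified points in rows above $j$ are all errors with probability at most $\omega^m$, where $\omega=e^{-\kappa h}$.*

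*b) A bad point $(z,j)$, $j\ge1$, that is not an error has two bad* parents *$(z^\pm,j-1)$ within distance $R$, with $z_i^-\le z_i-1$ and $z_i^+\ge z_i+1$.*

*c) If $I$ is a band for all directions, one can take $R=2$ and require in b) that every $(z',j-1)$ with $|z'-z|\le2$ be bad.*

*Proof.* We begin with an observation. Suppose that a solution takes values in $I$ near a compact set $\mathcal K\subset\{t>0\}$. Then it cannot reach an endpoint of $I$ on $\mathcal K$. Near such a point $s$ would have a fixed sign, so (6) would be a constant-coefficient heat equation. Its source would be strictly negative at a maximum, or strictly positive at a minimum, which is impossible. Consequently, solutions converging to this one eventually stay inside $I$ on $\mathcal K$, with a fixed margin.

For b), take $L=1$ and $VT>\xi_0+3$. We claim that there are $R,\ell,\delta$ with the following property. Suppose that the initial tile means of a solution are within $\delta$ of $I$ in all cells with $|z|\le R$ and $z_i\le-1$, or in all those with $|z|\le R$ and $z_i\ge1$. Then the solution lies in $[\alpha_1+\delta,\alpha_2-\delta]$ on cell 0 during $[T,2T]$.

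If not, take counterexamples with $R,\ell\to\infty$ and $\delta\to0$. A subsequence converges to a solution that is initially in $I$ on a half-plane. Lemma 3 and the observation give a contradiction.

For c), choose $T_0$ with $VT_0>\xi_0+3$. The same argument, now with converging directions, gives an $r\ge1$ that works for every $\mathbf n$: initial values in $I$ on $\{|x|<r,\ \mathbf n\cdot x<0\}$ force values in $I$ on $\{|x|\le2\}$ during $[T_0,2T_0]$. Here the norms are Euclidean.

A disc of radius $r'\ge r^2$ about the origin contains the translate of this half-disc by $\xi\mathbf n$ whenever $0\le\xi\le r'-1$. So if $s\in I$ on that disc, then $s\in I$ on the disc of radius $r'+1$ after any time in $[T_0,2T_0]$. This can be iterated.

Take $L>2r^2$ and $T$ large. A solution initially in $I$ on one cell is then in $I$ on a neighbourhood of the surrounding $5\times5$ cells and of the times $[T,2T]$. Letting $\ell\to\infty$ and $\delta\to0$ as before, it suffices that the initial tile means be within $\delta$ of $I$, and the conclusion holds with margin $\delta$.

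In both cases, apply Lemma 1 with $T_1=3T$, this $\delta$, and the tiles of the cells within distance $R$. Call a bad point $(z,j)$ an error if $Lz$ is atypical for the trajectory starting at time $(j-1)T$. Then b) and c) hold. For a), keep the points in the most populated class of rows modulo 3, and use Lemma 1 and the Markov property row by row. ∎

Call errors and bad points of row 0 *defects*. The next lemma is a version of Toom's Peierls argument [9], close to the Toom cycles of Swart, Szabó and Toninelli [18]. The *abscissa* of $(z,j)$ is $z_i$.

**Lemma 5.** *From every bad point $(z,j)$ starts a closed walk in rows $\le j$, with steps of length at most $2R$, that carries $m\ge1$ marks at distinct defects. There is exactly one* free *step between each two consecutive marks. Every other step lowers the abscissa by at least 1.*

*Proof.* Start with the marked point $(z,j)$ alone. If a marked point $y$ is not a defect, replace it by the sequence $y,y^-,y^+,y$, where $y^\pm$ are its parents. Mark $y^-$ and $y^+$ instead of $y$, and declare the step between them free. The other two new steps lower the abscissa.

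If two marks occupy the same point, delete the part of the walk between them and merge them. Both operations preserve the stated properties of the steps. Both decrease $\sum_{\text{marks}}3^{\text{row}}$, so the procedure terminates. ∎

A free step raises the abscissa by at most $2R$. Since the walk is closed, it has at most $(2R+1)m$ steps. There are at most $K^m$ marked walks of such length from a given point.

Let $E(z,j)$ be the event that there is a closed walk from $(z,j)$ that visits $m\ge1$ distinct errors in rows $\le j$, using at most $(2R+1)m$ steps of length at most $2R$. For large $h$,

$$\mathbb P(E(z,j))\le\sum_{m\ge1}(K\omega)^m\le2K\omega . \tag{8}$$

## 3. Critical Behaviour of the Reaction System

### 3.1. Two-Phase Coexistence and Hysteresis

Let $I$ be one of the bands found in Section 2.2. Choose a periodic configuration of a single species whose mean $\sigma$ lies in the interior of $I$. For large $h$ all its cells are good, so all defects are errors. By Lemma 5 and (8), every point is bad with probability at most $2K\omega$, uniformly in time. Hence the spatially averaged $\theta_O-\theta_{CO}$ stays within $O(\omega)$ of $I$ for $t\ge T$.

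For $t\le T$ it stays within $o(1)$ of $I$ as $h\to\infty$. This follows from Lemma 1, compactness of solutions, and Lemma 2 with constant barriers.

For Theorem 2 ii), take $\alpha_1>0$ slightly below the value of $s_R$ at $P_+-\gamma$, and $\alpha_2$ above its value at $\gamma$. This is a band for $\pm e_2$ over the whole range of the first scan. For the second scan take $\alpha_1=-\infty$, and $\alpha_2<0$ slightly above the value of $s_C$ at $P_-+\gamma$. This is a band for $\pm e_1$.

For constant $p$, average the law of the process over translations and over long times. The process is Feller on a compact space, so every limit point is a steady state. Narrow bands around $s_R$ and $s_C$ then give Theorem 2 i).

If $I\subset(0,1)$, a good cell contains sites with and without oxygen, and therefore an empty site. The resulting steady state thus has a density $\theta_v>0$ of empty sites. For $k=0$, the balance of CO shows that it produces $CO_2$ at rate $p\theta_v>0$. This proves the first assertion of Theorem 1 i).

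### 3.2. The Edges of the Hysteresis Loop

Outside $[P_-,P_+]$ one phase advances in all directions, and a large droplet of it takes over.

**Lemma 6.** *Let $I$ be a band for all directions. Suppose that all cells within distance $M$ of some cell $z_0$ are initially good. Then, for every $z$,*

$$\limsup_{j\to\infty}\ \mathbb P\big((z,j)\text{ is bad and }E(z,j)\text{ fails}\big)\le\sum_{m>M}2mK^m\omega^{m-1}. \tag{9}$$

*Proof.* For large $j$, choose $z_0,z_1,\dots,z_j=z$ with $|z_{r+1}-z_r|\le1$. Work only with the points $(z_r+\xi e_1,r)$, $\xi\in\mathbb Z$, and use $\xi$ as the abscissa. By Lemma 4 c), the parents can be taken at $\xi\pm1$.

Apply the construction of Lemma 5. Each free step raises $\xi$ by 2. So a piece of the walk with nonnegative net displacement and $m$ free steps has at most $3m$ steps. If $E(z,j)$ fails, some marks lie in row 0, and these have $|\xi|>M$.

Suppose that the first of them has $\xi>M$, or that the last has $\xi<-M$. The corresponding initial or final piece has nonnegative displacement and at least $j$ steps. It contains as many marked errors as free steps. This case has probability at most $2\sum_{m\ge j/3}(K\omega)^m$, which tends to zero.

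Otherwise, two successive marks of row 0 lead from $\xi<-M$ to $\xi>M$. The piece between them has $m>M$ free steps and $m-1$ marked errors, and it starts at some $\xi\in[-2m,-1]$. Counting these pieces gives (9). ∎

Now consider a steady state that gives probability zero to the O-poisoned configuration. By translation invariance, it almost surely has infinitely many sites without oxygen.

A box containing such a site can be filled by CO arrivals alone. Each arrival either fills a site or removes a nearby O atom, and the box contains an empty site until it is covered by CO. If $k>0$, desorption and $O_2$ adsorption can then produce good cells for either phase.

These sequences of moves, with all other nearby clocks silent, occur in unit time with probability bounded below, independently in distant boxes. By stationarity, arbitrarily large squares of good cells are therefore present almost surely. This holds for bands around $s_C$, and also for bands around $s_R$ when $k>0$.

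The right-hand side of (9) vanishes as $M\to\infty$. So, for such a band valid in all directions, stationarity gives

$$\mathbb P(\text{cell }z\text{ is bad})\le\limsup_{j\to\infty}\mathbb P(E(z,j))\le2K\omega . \tag{10}$$

Together with the table of bands, this proves Theorem 2 iii).

Next let $k=0$ and $\gamma\le p\le P_--\gamma$. With positive probability, $O_2$ adsorption creates a large square of good cells, for a band around $s_R$, inside a large empty square. By (8) and (9), the central cell then contains oxygen with probability at least $1/2$ at every late time. This proves the survival assertion of Theorem 1 ii).

### 3.3. The Decay of Epidemics

Let $k=0$ and $p\ge P_-+\gamma$. Contours show only that few sites are free of CO. Complete poisoning requires estimates proportional to the number of such sites.

Put $\rho=1-c$ and

$$N_*=\mathbb E\sum_x\rho,\qquad\Pi=\mathbb E\sum_x\rho\bar\rho,\qquad Y=\mathbb E\sum_x(\rho+2o).$$

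Let $\mathcal R(t)$ be the expected total reaction rate. An O atom has no CO neighbour, so $o\le\rho\bar\rho$. Hence $N\le N_*\le Y\le N_*+2\Pi\le3N_*$.

The sum defining $Y$ changes by $-1$ at a CO adsorption, by $+2$ for each O atom adsorbed, and by $-1$ at a reaction. Exchanges conserve it. Since $v=\rho-o$ and $p+2q\le4$,

$$Y'=-pN+2q\,\mathbb E\sum_xv\bar v-\mathcal R\ \le\ -pN_*+4\Pi-\mathcal R . \tag{11}$$

In particular $Y'\le4Y$, so $Y$ and $\int\mathcal R$ are finite on bounded time intervals.

**Pairs.** Use the band $(-\infty,\alpha_2]$, with $\alpha_2$ close to $-1$. Let $\beta(t)$ be the expected number of bad cells at time $t$. Take $\tau=1/24$ and $u=t-\tau$.

The number of sites with $c_t=0$ and $c^u_t=1$ is at most the number of reactions in $(u,t]$. Each such site adds at most 2 to $\sum\rho\bar\rho$. By negative correlation, the conditional mean of the pair sum for $1-c^u_t$ is at most $\sum_x(H\rho_u)^2$, where $H$ is the transition kernel of a free CO molecule over time $\tau$.

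Split $\rho_u$ into its parts in good and in bad cells. Since $\rho\le1+\sigma$, the first part has mean at most $1+\alpha_2$ on each unit square. Its image under $H$ is therefore at most a constant times $1+\alpha_2$, with a constant depending only on $\tau,a_1,a_2$. The image of the second part is at most 1, and its expected total mass is at most $Ch\beta(u)$. Thus

$$\Pi(t)\le C_\tau(1+\alpha_2)N_*(t-\tau)+Ch\,\beta(t-\tau)+2\int_{t-\tau}^t\mathcal R . \tag{12}$$

Fix $\alpha_2$ so that $6e^\tau C_\tau(1+\alpha_2)\le\gamma/2$, and only then choose the constants of Lemma 4.

**Bad cells.** An error at $(z',j')$ requires a site without CO in cell $z'$ within time $2T$ after $(j'-1)T$. New sites without CO appear only next to existing ones, at rate $O(h)$. By counting paths, the conditional probability of this requirement is at most

$$\sum_x\rho_{(j'-1)T}(x)\,\Gamma(x,z')^2,\qquad\Gamma(x,z')=\min\big(1,e^{Ch-d(x,z')}\big),$$

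where $d$ is the lattice distance from $x$ to the cell. The sum of $\Gamma$ over either argument is $O(h^2)$.

Consider a walk with $m$ specified errors, the earliest at $(z',j')$. Take the geometric mean of the last bound and that of Lemma 4 a). The probability that all these errors occur is then at most

$$\omega^{m/2}\sum_x\Gamma(x,z')\,\mathbb E\rho_{(j'-1)T}(x). \tag{13}$$

Moreover, $r=j-j'+1$ is at most $Cm$. Summing over walks gives, for large $h$,

$$\sum_z\mathbb P(E(z,j))\le\sum_{r=1}^je^{-\kappa'hr}N_*((j-r)T)$$

with some $\kappa'>0$ independent of $h$.

The remaining walks of Lemma 5 visit one of the $m_0$ initially bad cells, where $m_0$ is finite. They have $m\ge j/C$ marks, of which at least $m-m_0$ are errors. Counting them from that cell, their contribution is at most $m_0\sum_{m\ge j/C}CmK^m\omega^{m-m_0}$. Hence, for $jT\le t\le(j+1)T$ and $j\ge1$,

$$\beta(t)\le C_0e^{-\kappa'hj}+\sum_{r=1}^je^{-\kappa'hr}N_*((j-r)T). \tag{14}$$

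Here and below $C_0$ may depend on $h$ and on the patch.

**Decay.** Put $\lambda=p-\gamma$. By (11),

$$(e^{\lambda t}Y)'\le e^{\lambda t}(-\gamma N_*+6\Pi-\mathcal R).$$

Integrate from $2T$ to $t$ and insert (12), absorbing into $C_0$ all terms from times before $2T$. The three terms of (12) contribute as follows.

i) The first gives at most $\frac\gamma2\int e^{\lambda t'}N_*\,dt'$, by the choice of $\alpha_2$.

ii) For the second, $Y'\le4Y$ implies $N_*(jT)\le3e^4\int_{jT-1}^{jT}N_*$ for $j\ge1$. By (14), the contribution is at most

$$C_0+Ch\sum_{r\ge1}e^{-(\kappa'h-T)r}\int e^{\lambda t'}N_*\,dt' .$$

The coefficient of the integral is less than $\gamma/2$ for large $h$.

iii) The third gives at most $12\tau e^\tau\int e^{\lambda t'}\mathcal R\,dt'$, and $12\tau e^\tau<1$.

The negative terms absorb all three integrals. So $e^{\lambda t}Y(t)\le C_0$, which is the upper bound in (4).

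A surviving epidemic has an empty site, so $P\le N$. Finally, each CO arrival lowers $\sum_x(1+\sigma)$ by one. Thus any patch is reduced to a single empty site with positive probability. That site is filled at rate exactly $p$, which gives the lower bound. This completes the proof of Theorem 1 ii).

### 3.4. The CO Poisoning Point

Let $k=0$ and $p\ge P_++\gamma$. Remove from a steady state its O-poisoned component. Unless nothing remains, the normalized remainder is again a steady state.

Repeat Section 3.3 with a band valid in all directions, and with $N_*$, $\Pi$, $Y$ and $\mathcal R$ now denoting quantities per site. By (10) and (13), each cell is bad with probability at most $2e^{-\kappa'h}N_*$. Since $Y'=0$, equations (11) and (12) give

$$pN_*\le4\Pi-\mathcal R\le\big(\gamma/3+Ce^{-\kappa'h}\big)N_*+(8\tau-1)\mathcal R .$$

As $p>\gamma$ and $8\tau<1$, this forces $N_*=0$ for large $h$. So the remainder is the CO-poisoned state, and the proof of Theorem 1 is complete. ∎

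## 4. Conclusions

For fast hopping with any difference between the two anisotropies, the first-order IPT of the ZGB model is not described by a single coexistence point. The reactive phase persists up to $P_+$, while the CO-rich phase is stable down to $P_-$, with corrections that vanish as $h\to\infty$.

Three consequences bear on the picture reviewed in [2]. Firstly, the exponential cut-off of epidemics at $P_{2CO}$ is now a theorem for these models, with a decay time tending to $1/P_{2CO}$. Secondly, the epidemic method and the stationary phase diagram locate different thresholds. Thirdly, neither weak desorption nor slow scanning closes the hysteresis loop, and no surface defects are needed to keep it open.

The proof does not give an explicit value of the required hopping rate. It does not cover the model without diffusion, or hopping rates for which (1) becomes an equality. It shows that the oxygen coverage of the reactive branch falls by a finite amount within an arbitrarily narrow range of pressures, but not that it has a strict jump at fixed $h$. These questions remain open.
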